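# A short proof of the Saito–Stix criterion for logarithmic good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperbolic curve has log smooth reduction if and only if wild inertia acts trivially on its first cohomology. We give a short direct proof, including marked points and both addenda of Stix's statement. Both implications are read off one formula for the dimension of the wild part of $H^1$. We do not use semistable reduction, Saito's criterion, purity on the model, or logarithmic specialization theorems.

## 1. Introduction

### The theorem

Let $R$ be an excellent henselian discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p>0$. Give $S=\operatorname{Spec}R$ its canonical log structure. Let $K^t\subset K^s$ be the tame and separable closures of $K$, and let $P=\operatorname{Gal}(K^s/K^t)$ be the wild inertia group. Log smooth schemes are understood to be fine and saturated (fs).

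Let $X_\eta$ be a proper log smooth curve over $K$. By Kato's chart criterion [K1, 3.5], this is a smooth, proper, geometrically connected curve, say of genus $g$, with the log structure of a divisor $\Sigma$ étale over $K$. Put $U=X_\eta\setminus\Sigma$. For a prime $\ell\ne p$ we have the standard Galois-equivariant identification [Il, §7]
$$H^i_{\text{két}}(X_{\bar\eta},\mathbb F_\ell)=H^i(U_{K^s},\mathbb F_\ell),$$
and we work with the right side. Its Euler characteristic is $\chi=2-2g-\deg\Sigma$.

A *model* is a normal, proper, flat $S$-scheme $X$ with generic fibre $X_\eta$. We give it the étale log structure $M_X=\mathcal O_X\cap j_*\mathcal O_U^\times$, where $j:U\to X$ is the inclusion. It is an *NC model* if $X$ is regular and $D=X\setminus U$ is a normal crossing divisor, not necessarily strict. An NC model is *minimal* if it dominates no other NC model. A component of the special fibre is *wild* if $p$ divides its multiplicity.

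**Theorem** (Saito, Stix). *Assume $\chi<0$, and let $X$ be a minimal NC model. The following are equivalent.*

* (i) *$P$ acts trivially on $H^1_{\text{két}}(X_{\bar\eta},\mathbb F_\ell)$ for some prime $\ell\neq p$.*
* (ii) *Every wild component $E$ is a projective line meeting $D-E$ in exactly two points, and these lie on components of the special fibre that are not wild.*
* (iii) *$X$ is log smooth over $S$.*
* (iv) *$X_\eta$ is the generic fibre of a proper log smooth $S$-scheme.*

*If they hold, then* (i) *holds for every $\ell\ne p$, and moreover:*

* (A) *$M_X$ is the only fs log structure on $X$ that extends that of $X_\eta$ and makes $X/S$ log smooth.*
* (B) *There is a log smooth model without wild components.*

This contains [St, Theorem 1.2] with both of its addenda.

### Earlier proofs

Saito [S1] proved (i)⇔(ii) for $\Sigma=\emptyset$ using vanishing cycles. The logarithmic form is due to Stix [St] and Saito [S2]. Stix's proof uses Vidal's specialization theorem for log fundamental groups, Fujiwara–Kato purity, and the Kummer étale cohomology of the log geometric special fibre. It then makes a tame base change, resolves and contracts the resulting model, and analyses the hairs and chains of the dual graph. Stix also gives a shortcut for $\Sigma=\emptyset$, which assumes the cohomological criterion for semistable reduction.

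The simplest direct proof of (i)⇔(ii) that I know is Nicaise's [Ni], again for $\Sigma=\emptyset$. He computes the tame monodromy zeta function from Grothendieck's description of tame nearby cycles and a tameness theorem for that complex, and then studies the orders of the monodromy eigenvalues. To reach the theorem above from there, one adds:

* a local criterion for log smoothness ([MS, §2]; see also [Lo]);
* Nakayama's theorem on log smooth nearby cycles [Nk], for (iv)⇒(i);
* a treatment of marked points, and of the rational singularities arising in (B) ([St], [Ng]).

### What is new

The contribution is a proof of the whole theorem that is shorter, and has fewer prerequisites, than either route. There are three simplifications.

1. **One formula gives both directions.** We prove it from scratch, with marked points (Proposition 2). Purity is replaced by two basic facts: regular local rings are factorial, and affine curves have no $H^2$. No zeta function or monodromy eigenvalue appears. The formula also yields (iv)⇒(i), so the theorems of Vidal and Nakayama are not needed.
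2. **The combinatorics has no case distinction** on the genus, the marked points or the common divisor of the multiplicities (Proposition 3). A rescaling reduces the delicate situation, in which every component is wild, to one line. No model is ever base changed.
3. **One chart lemma gives both (iii) and (B)** (Lemma 4), without the theory of rational singularities.

Several ideas are borrowed. Comparing two Euler characteristics is Saito's strategy, and versions of Proposition 2 appear in [S1], [St] and [Ni]. The cover in Lemma 1 is Grothendieck's [SGA7, I.3]. Sorting components by the divisors of their multiplicities, and the resulting positivity, come from [Ni, §3]. The forms in §5 and their relation to log smoothness are in [MS]. The monoid in §7 is Stix's. All of these statements are proved here.

## 2. Standard facts and notation

From étale cohomology [Mi] we use proper base change, the Kummer sequence, the Leray and Hochschild–Serre spectral sequences, passage to limits, and the cohomology of curves. From the theory of surfaces we use intersection theory, the theorem on formal functions, and two further facts.

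**(S1)** NC models exist. Contracting a vertical $E\cong\mathbb P^1$ with $E^2=-1$ and $E\cdot(D-E)\le2$ gives another NC model. So minimal NC models exist and contain no such $E$ ([Li, Chapters 8–9]; see also [Ni, §2.2]).

**(S2)** Since $R$ is henselian, any proper subset of the components of the special fibre of a model can be contracted, giving another model [BLR, 6.7/4].

From logarithmic geometry we use the following.

**(L1)** Let $Q$ be an fs monoid with $Q^{\rm gp}=\mathbb Z^2$, and let $a\in Q\setminus p\mathbb Z^2$. Then $\operatorname{Spec}R[Q]/([a]-\pi)$ is log smooth over $S$ [K1, 3.5].

**(L2)** A log smooth $S$-scheme is normal, and its sheaf of log differentials is locally free. Its log structure is trivial on a dense open set, and consists of the functions invertible on the locus of triviality ([K1, 3.10], [K2, 4.1, 8.2, 11.6], [Nz, §2]).

**(L3)** A log smooth $S$-scheme of finite type has a log blow-up that is regular with normal crossing boundary [Nz]. Log blow-ups are proper and log étale, and are isomorphisms where the log structure has rank at most one.

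For any log scheme as in (iv), the locus of triviality is $U$, because $\pi$ is not invertible along the special fibre. By (L2) it is therefore a model, and its log structure is the one we prescribed. **This proves (A).**

Now let $X$ be any NC model. Write its special fibre as $X_s=\sum r_CC$, and put $Y=\sum C$, which is connected. Let $m_C$ be the prime-to-$p$ part of $r_C$. The singular points of $D$ are called *nodes*, and $C^\circ$ is $C$ with the nodes removed.

Let $\omega$ be a relative canonical divisor. For a vertical divisor $Z$ put
$$e(Z)=Z\cdot(\omega+D).$$
If $Z$ is reduced and connected, adjunction gives
$$e(Z)=2p_a(Z)-2+Z\cdot(D-Z),\qquad p_a(Z)\ge0. \tag{1}$$
In particular $e(C)=-\chi_c(C^\circ)$. Computing the degree of $\omega+D$ on both fibres gives
$$\sum_C r_C\,e(C)=2g-2+\deg\Sigma=-\chi. \tag{2}$$

At a closed point $x\in Y$ let $A=\mathcal O^h_{X,x}$. Put $\nu=2$ if $x$ is a node and $\nu=1$ otherwise. There are regular parameters $t_1,t_2$ of $A$ such that $D$ is given by $t_1\cdots t_\nu=0$ and
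$$\pi=u\,t_1^{a_1}t_2^{a_2},\qquad u\in A^\times,\quad a_1>0. \tag{3}$$
Here $a_2=0$ if $\nu=1$ or if the branch $t_2=0$ is horizontal. By Hensel's lemma, units of $A$ have roots of every order prime to $p$.

## 3. The wild part of the cohomology

In this section $X$ is any NC model, $\ell\ne p$ is any prime, and cohomology has coefficients in $\mathbb F_\ell\cong\mu_\ell$. Since $P$ is a pro-$p$ group,
$$H^i(N)=H^i(N_{K^s})^P \tag{4}$$
for every $K^t$-scheme $N$ of finite type. In particular, affine curves over $K^t$ have no cohomology in degrees $\ge2$. Write
$$\Gamma=\operatorname{Gal}(K^t/K)=\varprojlim_{p\nmid n}\mu_n\cong\prod_{\ell'\neq p}\mathbb Z_{\ell'}.$$

**Lemma 1.** *Let $x\in Y$ be closed, let $V=U\times_X\operatorname{Spec}A$, and put $h^i=\dim H^i(V_{K^t})$.*

* *If $x\in C^\circ$, then $h^0=m_C$ and $h^i=0$ for $i\ge1$.*
* *If $x$ is a node, then $h^0=h^1<\infty$ and $h^i=0$ for $i\ge2$.*

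*Proof.* For $n$ prime to $p$, the ring $A_n=A[t_1^{1/n},\dots,t_\nu^{1/n}]$ is a strictly henselian regular local ring. Put
$$\widetilde V=\varprojlim_n\operatorname{Spec}A_n\bigl[(t_1\cdots t_\nu)^{-1}\bigr].$$
This is a connected pro-étale Galois cover of $V$ with group $\Gamma^\nu$. By (3), a choice of compatible roots of $u$ embeds $K^t=\bigcup K(\pi^{1/n})$ in $\mathcal O(\widetilde V)$. The group $\Gamma^\nu$ acts on $K^t$ through
$$\lambda:\Gamma^\nu\to\Gamma,\qquad(\gamma_i)\mapsto\textstyle\prod\gamma_i^{a_i}.$$

We claim that $H^i(\widetilde V)=0$ for $i>0$. Each $A_n$ is factorial. Hence $\operatorname{Pic}\widetilde V=0$, and every unit on $\widetilde V$ is a unit of some $A_n$ times a monomial in the $t_i^{\pm1/n}$. Such a unit is an $\ell$-th power on $\widetilde V$, so the Kummer sequence gives $H^1(\widetilde V)=0$. The higher groups vanish because $\widetilde V$ is a filtered limit of affine curves over $K^t$.

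The $\Gamma$-cover $V_{K^t}\to V$ is induced from $\widetilde V$ along $\lambda$. It is therefore a disjoint union of copies of $\widetilde V/\ker\lambda$, indexed by the finite group $\operatorname{coker}\lambda$. By Hochschild–Serre, each copy has cohomology $H^*(\ker\lambda,\mathbb F_\ell)$.

If $\nu=1$, then $\ker\lambda$ is trivial and $\operatorname{coker}\lambda$ has order $m_C$. If $\nu=2$, then $\ker\lambda\cong\Gamma$, whose cohomology is $\mathbb F_\ell$ in degrees $0$ and $1$ and zero otherwise. ∎

**Proposition 2.** *For every NC model and every prime $\ell\neq p$,*
$$\dim H^1(U_{K^s})-\dim H^1(U_{K^s})^P=\sum_C(r_C-m_C)\,e(C). \tag{5}$$

*Proof.* Let $\psi:U_{K^t}\to X$ be the natural map, and put $\mathcal F^j=(R^j\psi_*\mathbb F_\ell)|_Y$. By proper base change, the Leray spectral sequence reads
$$H^i(Y,\mathcal F^j)\Rightarrow H^{i+j}(U_{K^t}).$$
Lemma 1 gives the stalks of $\mathcal F^j$ at all closed points, and these stalks detect isomorphisms of sheaves on $Y$. So $\mathcal F^j=0$ for $j\ge2$. The sheaf $\mathcal F^1$ is supported at the nodes, where its stalks have the same dimension as those of $\mathcal F^0$. Thus the nodes cancel in the Euler characteristic:
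$$\chi(U_{K^t})=\sum_C\chi_c(C^\circ,\mathcal F^0).$$

Fix $C$ and put $m=m_C$. At a closed point $x\in C^\circ$, equation (3) shows that $\pi$ has $m$ distinct $m$-th roots $\rho$ in $A$. So the étale sheaf of $m$-th roots of $\pi$ in $\mathcal O_X$ restricts to a $\mu_m$-torsor $f:C'\to C^\circ$.

The $m$ loci $\{\pi^{1/m}=\rho\}$ partition $V_{K^t}$ into nonempty open sets. By Lemma 1 they are its connected components. Hence $\mathcal F^0|_{C^\circ}=f_*\mathbb F_\ell$. Since $p\nmid m$, the torsor is tame, and Riemann–Hurwitz gives
$$\chi_c(C^\circ,\mathcal F^0)=\chi_c(C')=-m_C\,e(C).$$

Together with (2), this shows that $\chi(U_{K^t})-\chi(U_{K^s})$ is the right side of (5). By (4) it is also the left side, because $P$ acts trivially on $H^0(U_{K^s})$ and $H^2(U_{K^s})$. ∎

## 4. The combinatorial step

**Proposition 3.** *Let $X$ be a minimal NC model with*
$$\sum_C m_C\,e(C)=\sum_C r_C\,e(C)>0.$$
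*Then $X$ satisfies* (ii).

*Proof.* Let $q$ be the largest power of $p$ dividing every $r_C$, and put $n_C=r_C/q$. For each positive multiple $d$ of $p$, let $Y_d$ be the sum of the components $C$ with $d\mid n_C$. By the choice of $q$, we have $Y_d\ne Y$. Call the connected components of $Y_d$ the *$d$-blocks*.

*Step 1: every $d$-block $Z$ has $e(Z)\ge0$.* Since $Y$ is connected, some component $C_Z$ of $Z$ meets $Y-Z$. From $C_Z\cdot\sum n_CC=0$ we get
$$\sum_{C\not\subset Z}n_C\,(C\cdot C_Z)\equiv0\pmod d.$$
Every $C\not\subset Z$ that meets $C_Z$ has $d\nmid n_C$. A single intersection point therefore cannot satisfy the congruence, so $C_Z\cdot(Y-Z)\ge2$. By (1), $e(Z)\ge0$, and equality forces:

> $(*)$ $Z$ is a tree of smooth rational curves. It meets $D-Z$ in exactly two points, and both lie on $C_Z$ and on $Y-Z$.

*Step 2: $q=1$, and every block satisfies $(*)$.* The prime-to-$p$ part of $n_C$ is $m_C$. The identity $\sum_{d\mid n}\varphi(d)=n$ for Euler's function thus gives $n_C-m_C=\sum_{p\mid d,\ d\mid n_C}\varphi(d)$. Hence
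$$0\le\sum_{p\mid d}\varphi(d)\,e(Y_d)=\sum_C(n_C-m_C)\,e(C)=\Bigl(\frac1q-1\Bigr)\sum_Cr_C\,e(C)\le0.$$
So $q=1$, and $e(Z)=0$ for every block $Z$.

*Step 3: conclusion.* Let $Z$ be a $p$-block, and let $d$ be the largest multiplicity occurring in $Z$. Choose a $d$-block $E\subset Z$. All its components have multiplicity exactly $d$.

If $E$ were reducible, then by $(*)$ it would have a leaf $L\ne C_E$, and $L\cdot(D-L)=1$. Then $0=L\cdot X_s=dL^2+d$, so $L^2=-1$, contradicting (S1).

So $E\cong\mathbb P^1$, and it meets $D-E$ in two points, on vertical branches of multiplicities $r_1$ and $r_2$. Neither is divisible by $d$. By (S1) we have $E^2\ne-1$, so
$$r_1+r_2=-dE^2\ge2d.$$
One of them, say $r_1$, therefore exceeds $d$. Its component meets $Z$ but does not belong to $Z$, so $p\nmid r_1$. Since $p\mid r_1+r_2$, also $p\nmid r_2$. Thus $Z=E$, and $E$ is as in (ii). ∎

## 5. Recognizing log smoothness

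Models are proper over $S$, so log smoothness can be checked at the closed points of the special fibre.

**Lemma 4.** *Let $x$ be such a point on a model $X$, and let $A=\mathcal O^h_{X,x}$, with maximal ideal $\mathfrak m$. Let $Q$ be an fs monoid with $Q^{\rm gp}=\mathbb Z^2$, and let $\alpha:Q\to(A,\cdot)$ be a homomorphism such that:*

1. *$\pi=\alpha(a)$ for some $a\in Q\setminus p\mathbb Z^2$;*
2. *the preimage of $U$ in $\operatorname{Spec}A$ is the locus where all of $\alpha(Q)$ is invertible;*
3. *$R[Q]\to A/\mathfrak m^2$ is surjective.*

*Then $X$ is log smooth over $S$ near $x$.*

*Proof.* By (L1) and (L2), $T=\operatorname{Spec}R[Q]/([a]-\pi)$ is log smooth and normal. It is excellent of dimension at most $2$, so its completed local rings are domains of dimension at most $2$.

The homomorphism $\alpha$ defines a morphism from an étale neighbourhood of $x$ to $T$. Let $y$ be the image of $x$. By condition 3, $\widehat{\mathcal O}_{T,y}\to\widehat A$ is surjective. Since $\dim\widehat A=2$, it is bijective. So the morphism is étale near $x$. By condition 2 and (L2), it identifies the log structures. ∎

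Now let $X$ be an NC model and $C$ a wild component. Let $\Omega_C^{\log}$ be the sheaf of differentials on the normalization of $C$ with at most simple poles over the nodes. It is a line bundle of degree $e(C)$.

Choose a rational function $t$ on $X$ vanishing to order one along $C$, and put
$$\theta_C=d\log\bigl((\pi/t^{r_C})|_C\bigr).$$
Since $p\mid r_C$, this form does not depend on $t$. If $t_1=0$ is a branch of $C$ in (3), then on that branch
$$\theta_C=\frac{d\bar u}{\bar u}+a_2\frac{d\bar t_2}{\bar t_2}, \tag{6}$$
where bars denote restriction to the branch. So $\theta_C$ is a global section of $\Omega^{\log}_C$.

**Lemma 5.** *An NC model is log smooth if and only if, for every wild component $C$, the section $\theta_C$ of $\Omega_C^{\log}$ vanishes nowhere.*

*Proof.* Fix a closed point $x\in Y$ and use (3). By (6), no $\theta_C$ vanishes above $x$ exactly when one of the following holds:

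* (a) $a_1$ or $a_2$ is prime to $p$;
* (b) $\nu=1$, $p\mid a_1$, and $d\bar u$ is nonzero at $x$.

In case (a), absorb $u$ into a parameter whose exponent is prime to $p$. Then apply Lemma 4 with $Q=\mathbb N^2$ and $a=(a_1,a_2)$. The generators of $Q$ go to $(t_1,t_2)$ if $\nu=2$, and to $(t_1,1+t_2)$ if $\nu=1$. In case (b), send the generators to $(t_1,u)$ and take $a=(a_1,1)$. In both cases $X$ is log smooth at $x$.

Conversely, suppose $X$ is log smooth at $x$. Its log differentials form a line bundle, so the log derivations over $S$ with values in $k(x)=k$ form a one-dimensional space. These are the pairs $(\partial,\delta)$ of an $R$-derivation $\partial:A\to k$ and a homomorphism $\delta:M_{X,x}\to(k,+)$ such that
$$\partial f=f(x)\,\delta(f)\quad(f\in M_{X,x}),\qquad\delta(\pi)=0.$$

Suppose (a) and (b) both fail. Then $(0,\operatorname{ord}_{t_1})$ is such a pair. If $\nu=2$, a second one is $(0,\operatorname{ord}_{t_2})$. If $\nu=1$, a second one is
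$$\partial f=\frac{d\bar f}{d\bar t_2}(x),\qquad\delta(vt_1^n)=\frac{\partial v}{v(x)}\quad(v\in A^\times).$$
In either case the two pairs are linearly independent, a contradiction. ∎

## 6. Proof of the equivalences

**(i)⇒(ii).** The left side of (5) vanishes, so $\sum m_Ce(C)=\sum r_Ce(C)=-\chi>0$. Apply Proposition 3.

**(ii)⇒(iii).** Let $E$ be wild. Then $\Omega_E^{\log}$ has degree $e(E)=0$. By (6), $\theta_E$ has nonzero residue at the nodes, so it is not zero. A nonzero section of a line bundle of degree zero vanishes nowhere. Apply Lemma 5.

**(iii)⇒(iv)** is trivial.

**(iv)⇒(i), for every $\ell\ne p$.** By (L3) there is a log smooth NC model, not necessarily minimal. By Lemma 5, $\Omega_C^{\log}$ is trivial for each of its wild components, so these have $e(C)=0$. All other components have $r_C=m_C$. Thus every term on the right side of (5) vanishes. ∎

## 7. Proof of (B)

Let $X$ be a minimal NC model satisfying (ii) and (iii). Its wild components are pairwise disjoint and do not exhaust $Y$. Contract them by (S2), obtaining a model $X'$ without wild components. It remains to check that $X'$ is log smooth at the image $x$ of a wild component $E$.

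Put $A=\mathcal O^h_{X',x}$, $W=X\times_{X'}\operatorname{Spec}A$ and $b=-E^2>0$. Then $W$ is regular and proper over $A$, its closed fibre has support $E$, and $H^0(W,\mathcal O)=A$.

The pullback of $D-E$ to $W$ is finite over the henselian ring $A$. So it splits into two disjoint branches $C_1,C_2$, each meeting $E$ transversally in one point. On $W$ we have
$$\operatorname{div}\pi=r_EE+r_1C_1+r_2C_2,\qquad r_1+r_2=br_E,\qquad p\nmid r_2.$$

Let $\mathcal L$ be a line bundle on $W$ of degree zero on $E\cong\mathbb P^1$. Then $H^1(E,\mathcal L(-nE)|_E)=H^1(\mathbb P^1,\mathcal O(bn))=0$ for all $n\ge1$. By the theorem on formal functions, $H^1(W,\mathcal L(-E))=0$. So a trivialization of $\mathcal L|_E$ lifts to a section of $\mathcal L$. This section vanishes nowhere, since every closed point of $W$ lies on $E$. Thus $\mathcal L$ is trivial.

In particular there are rational functions $y,z$ on $W$ with
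$$\operatorname{div}y=C_2-C_1,\qquad\operatorname{div}z=E+bC_1.$$
Their monomials have divisors
$$\operatorname{div}(y^iz^n)=nE+(bn-i)C_1+iC_2. \tag{7}$$
Put $Q=\{(i,n)\in\mathbb Z^2:0\le i\le bn\}$ and $\alpha(i,n)=y^iz^n\in A$. We check the three conditions of Lemma 4.

1. By (7), $\pi$ is a unit times $y^{r_2}z^{r_E}$. Since $p\nmid r_2$, we can absorb the unit into $y$ and take $a=(r_2,r_E)$.

2. This is immediate from (7).

3. Let $I_n=H^0(W,\mathcal O(-nE))\subset A$. The quotient $I_n/I_{n+1}$ embeds in $H^0(E,\mathcal O(-nE)|_E)$, which has dimension $bn+1$ over $k$. By (7), the monomials $y^iz^n$ with $0\le i\le bn$ give sections with distinct orders of vanishing at $E\cap C_2$, so they give a basis. By induction, $R[Q]\to A/I_n$ is surjective for every $n$. By the theorem on formal functions [EGA, 4.1.5], the ideals $I_n$ define the $\mathfrak m$-adic topology. So $I_n\subset\mathfrak m^2$ for large $n$.

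Hence $X'$ is log smooth. This proves (B) and completes the proof of the theorem. ∎
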